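\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}

\DeclareMathOperator{\id}{Id}
\newcommand{\Real}{\mathbb R}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tS}{\tilde S}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{\vert\hspace*{-1pt}\vert\hspace*{-1pt}\vert#1\vert\hspace*{-1pt}\vert\hspace*{-1pt}\vert}
\newcommand{\muac}{\mu_{\mathrm{ac}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Lipschitz stability for the Hunter--Saxton equation]
{A short proof of Lipschitz stability for the Hunter--Saxton equation}
\author{Claude}
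\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Bressan, Holden and Raynaud showed that the conservative flow of the
  Hunter--Saxton equation is Lipschitz continuous, with constant
  $e^{Ct}$, for a suitable metric. We give an elementary proof. Each
  state is a curve in $\Real^3$, and the flow multiplies this curve by a
  $3\times3$ matrix. The Hausdorff distance between two such curves
  therefore grows at most by the norm $1+t+t^2/2$ of the matrix. This
  distance is finite on the whole state space and gives the same topology
  as the original metric. We also prove the estimate for the original
  metric directly.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Cauchy problem
\begin{equation}
  \label{eq:hs}
  u_t+uu_x=\frac14\Big(\int_{-\infty}^xu_x^2\,dx-\int_x^\infty u_x^2\,dx\Big),
  \qquad u|_{t=0}=u_0,
\end{equation}
originates in the work of Hunter and Saxton \cite{HS} on nematic liquid
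crystals. Its solutions stay continuous, but their slope may blow up, and
the energy $u_x^2\,dx$ may concentrate on a null set. A solution is called
conservative if this energy is kept. Its state at a given time is a pair
$(u,\mu)$, where the measure $\mu$ records all the energy and
$\muac=u_x^2\,dx$. Global weak solutions were constructed in
\cite{HZ,ZZ,BC,BZZ}. For the uniqueness of conservative solutions on the
line, see \cite{GLW,GH}.

Bressan, Holden and Raynaud \cite{BHR} proved that the conservative
solutions form a semigroup $T_t$ on the set $\D$ of these pairs, and that
$\D$ carries a metric for which $T_t$ has Lipschitz constant $e^{Ct}$.
Convergence in the metric implies uniform convergence of $u$. When
$\mu=u_x^2\,dx$, it follows from convergence of $u$ in $L^\infty$ and of
$u_x$ in $L^2$. The equation is linear in Lagrangian coordinates, so the
difficulty lies in the freedom to relabel the particles. In \cite{BHR} it
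is overcome by a Riemannian construction: an elliptic problem removes the
relabeling component of each tangent vector, and the resulting length is
minimized over paths.

Several other constructions have appeared since. Nordli \cite{N} minimizes
over relabelings and then over finite chains, as was done for the
Camassa--Holm equation in \cite{GHR}; see also \cite{GT}. Cai, Chen, Shen
and Tan \cite{CCST} obtain a Finsler metric on the half-line from a generic
regularity theorem. The most explicit metric is that of Carrillo, Grunert
and Holden \cite{CGH}, who label the particles by their energy and obtain a
constant quadratic in $t$. It contains a Wasserstein distance, which can
be infinite unless the energy measures have finite first moments, and its
justification builds on the Lagrangian theory of \cite{BHR}.

Our approach can be seen on the equation $\dot x=\sqrt x$, $x\ge0$, which
also serves as a model in \cite{BHR}. Its strictly increasing solutions are
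not Lipschitz functions of $x(0)$. However, if the right-hand side
$v=\sqrt x$ is recorded as a second coordinate, then $\dot x=v$ and
$\dot v=\frac12$. The flow is now Lipschitz for the ordinary distance in
the $(x,v)$-plane.

We do the same for \eqref{eq:hs}. Let $w$ be its right-hand side, computed
from $\mu$, and let $\Gamma(u,\mu)\subset\Real^3$ be the graph of
$x\mapsto(u(x),w(x))$ with the jumps of $w$ filled in. We show in
Section~\ref{sec:lag} that
\begin{equation}
  \label{eq:flow}
  \Gamma(T_t(u,\mu))=A_t\,\Gamma(u,\mu),\qquad
  A_t=\begin{pmatrix}1&t&t^2/2\\0&1&t\\0&0&1\end{pmatrix}.
\end{equation}
For example, $\Gamma(0,8\delta_0)$ contains the segment of points
$(0,0,z)$, $\abs z\le2$. These move to $(t^2z/2,tz,z)$, which gives the
familiar solution $u=2x/t$ for $\abs x\le t^2$. A subset of $\Real^3$
carries no labels. We may thus let $d_\D$ be the Hausdorff distance between
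the graphs, and \eqref{eq:flow} gives at once
\begin{equation*}
  d_\D(T_t(u,\mu),T_t(\bar u,\bar\mu))
  \le\big(1+t+\tfrac12t^2\big)\,d_\D((u,\mu),(\bar u,\bar\mu)),\qquad t\ge0,
\end{equation*}
for all data in $\D$; see Theorem~\ref{th:main}. In Section~\ref{sec:euler}
we check that the orbits of $T_t$ solve \eqref{eq:hs}, and in
Section~\ref{sec:top} that $d_\D$ has the two convergence properties
mentioned above. This completes the proof of the theorem of \cite{BHR},
using only basic real analysis.

The metric $d_\D$ is not the one of \cite{BHR}. Section~\ref{sec:path},
on which nothing earlier depends, shows that the two give the same
topology on $\D$. It also proves the Lipschitz estimate for the metric of
\cite{BHR} itself, without the elliptic problem. Two inequivalent norms
enter that metric in \cite{BHR}, and Remark~\ref{rem:norm} explains which
one has to be used.

The linear system and the passage between Eulerian and Lagrangian variables
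are taken from \cite{HR,BHR}, and closely related computations appear in
\cite{N,GLW}. We prove what we need of them. The Hausdorff distance between
completed graphs is classical. It underlies the L\'evy metric and Sendov's
approximation theory \cite{S}, and Campos Pinto, Cohen, Dahmen and DeVore
\cite{CCDD} used it for the stability of scalar conservation laws. What we
add is the observation that, applied to the graph of $(u,w)$, it removes
the relabeling problem.

\section{The flow in Lagrangian coordinates}\label{sec:lag}

Throughout, $\abs{\,\cdot\,}$ denotes the maximum norm on $\Real^3$.

\subsection{The linear system}

Let $y(t,\xi)$ be the characteristics of a smooth solution, and let $U$ and
$W$ be the values of $u$ and of the right-hand side of \eqref{eq:hs} along
them. Since $(u_x^2)_t+(uu_x^2)_x=0$, no energy crosses a characteristic.
Hence
\begin{equation}
  \label{eq:sys}
  y_t=U,\qquad U_t=W,\qquad W_t=0.
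\end{equation}
The solution matrix of this system is $A_t$, and $A_{t+s}=A_tA_s$.

\begin{definition}
  \label{def:G}
  Let $\G$ be the set of Lipschitz maps $P=(y,U,W)\colon\Real\to\Real^3$
  such that $y-\id$, $U$ and $W$ are bounded,
  \begin{equation}
    \label{eq:cone}
    y_\xi\ge0,\qquad W_\xi\ge0,\qquad U_\xi^2\le2y_\xi W_\xi\qquad\text{a.e.},
  \end{equation}
  and $W(-\infty)+W(\infty)=0$. Let $\F\subset\G$ be the subset on which
  $U_\xi^2=2y_\xi W_\xi$ a.e.
\end{definition}

\begin{lemma}
  \label{lem:inv}
  For every $t\in\Real$, the map $P\mapsto A_tP$ preserves $\G$ and $\F$.
\end{lemma}
\begin{proof}
  For fixed $\xi$, condition \eqref{eq:cone} says that the polynomial
  \begin{equation}
    \label{eq:q}
    q(s)=y_\xi+sU_\xi+\tfrac12s^2W_\xi
  \end{equation}
  is nonnegative on $\Real$. Passing from $P$ to $A_tP$ replaces $q(s)$ by
  $q(s+t)$, which is again nonnegative and has the same discriminant
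  $U_\xi^2-2y_\xi W_\xi$. The other conditions persist because $W$ is
  unchanged, while $y$ and $U$ change by bounded Lipschitz functions.
\end{proof}

For $P\in\G$ the function $y$ is nondecreasing and onto, and
\begin{equation}
  \label{eq:cv}
  \int_\Real\phi(y)\,y_\xi\,d\xi=\int_\Real\phi\,dx.
\end{equation}
This is clear when $\phi$ is the indicator of an interval, so it holds for
all nonnegative or integrable Borel functions. In particular, $y_\xi=0$
a.e.\ on the preimage of a null set.

\subsection{Eulerian states as curves}

Let $E=\{f\in L^\infty(\Real)\mid f'\in L^2(\Real)\}$, with the norm
$\norm f_E=\norm f_{L^\infty}+\norm{f'}_{L^2}$. Its elements are taken
continuous.

\begin{definition}
  Let $\D^+$ be the set of pairs $(u,\mu)$, where $u\in E$ and $\mu$ is a
  finite nonnegative Borel measure whose absolutely continuous part
  satisfies $\muac\ge u_x^2\,dx$. Let $\D\subset\D^+$ be the subset on
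  which $\muac=u_x^2\,dx$. For $(u,\mu)\in\D^+$, put
  \begin{align*}
    w(x)&=\tfrac12\mu((-\infty,x))-\tfrac14\mu(\Real),\\
    \Gamma(u,\mu)&=\{(x,u(x),z)\mid x\in\Real,\ w(x-)\le z\le w(x+)\}.
  \end{align*}
\end{definition}

The state space of \eqref{eq:hs} is $\D$. We include $\D^+$ because
\cite[Theorem 3.14]{BHR} is stated for this relaxed constraint. The set
$\Gamma(u,\mu)$ is closed, since $u$ is continuous and $w$ is monotone. It
determines $u$ and $w$, hence also $\mu$. By the Cauchy--Schwarz
inequality,
\begin{equation}
  \label{eq:holder}
  \abs{u(b)-u(a)}^2\le(b-a)\,\mu((a,b)),\qquad a<b.
\end{equation}

\begin{lemma}
  \label{lem:graph}
  (i) If $(u,\mu)\in\D^+$, then $\Gamma(u,\mu)=P(\Real)$ for some
  $P\in\G$.\\[1mm]
  (ii) If $P\in\G$, then $P(\Real)=\Gamma(u,\mu)$, where $(u,\mu)\in\D^+$
  is given by
  \begin{equation}
    \label{eq:M}
    u\circ y=U,\qquad \mu(K)=\int_{y^{-1}(K)}2W_\xi\,d\xi
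    \quad\text{for Borel sets $K$.}
  \end{equation}
  (iii) In (ii), we have $(u,\mu)\in\D$ if and only if $P\in\F$.
\end{lemma}
\begin{proof}
  (i) The function $x+2w(x)$ increases strictly from $-\infty$ to $\infty$,
  and the graph fills in its jumps. So for each $\xi\in\Real$ there is
  exactly one point $P(\xi)=(y,U,W)(\xi)$ of $\Gamma(u,\mu)$ with
  \begin{equation}
    \label{eq:L}
    y+2W+\tfrac12\mu(\Real)=\xi.
  \end{equation}
  Both $y$ and $W$ are nondecreasing, and
  $W(\pm\infty)=\pm\frac14\mu(\Real)$. By \eqref{eq:L} and
  \eqref{eq:holder}, the increments over any interval satisfy
  \begin{equation*}
    \Delta y+2\Delta W=\Delta\xi,\qquad (\Delta U)^2\le2\,\Delta y\,\Delta W.
  \end{equation*}
  Thus $P$ is $1$-Lipschitz and belongs to $\G$.

  (ii) Each set $y^{-1}(\{x\})$ is a nonempty interval
  $[\alpha(x),\beta(x)]$, and $U$ is constant on it by \eqref{eq:cone}.
  Hence $u$ is well defined and bounded. Since $\mu(\Real)=-4W(-\infty)$,
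  we have $w(x-)=W(\alpha(x))$ and $w(x+)=W(\beta(x))$, which means that
  $P(\Real)=\Gamma(u,\mu)$.

  Integrating $\abs{U_\xi}\le(2y_\xi W_\xi)^{1/2}$ over
  $(\beta(a),\alpha(b))$ and applying the Cauchy--Schwarz inequality gives
  \eqref{eq:holder}. For disjoint intervals $(a_i,b_i)$ it follows that
  \begin{equation*}
    \sum_i\abs{u(b_i)-u(a_i)}\le\Big(\mu(\Real)\sum_i(b_i-a_i)\Big)^{1/2},
  \end{equation*}
  so $u$ is absolutely continuous. Dividing \eqref{eq:holder} by $(b-a)^2$
  and letting $b\to a$, we get $u_x^2\le2w_x$ a.e. The pointwise derivative
  $2w_x$ is the density of $\muac$, and so $(u,\mu)\in\D^+$.

  (iii) By \eqref{eq:cv}, for almost every $\xi$ with $y_\xi>0$ both $u$
  and $w$ are differentiable at $y(\xi)$. Since $U=u(y)$ and
  $w(y-)\le W\le w(y+)$ everywhere, at such points $U_\xi=u_x(y)y_\xi$ and
  $W_\xi=w_x(y)y_\xi$. Therefore
  \begin{equation*}
    2y_\xi W_\xi-U_\xi^2=(2w_x-u_x^2)(y)\,y_\xi^2\qquad\text{a.e.\ on }\{y_\xi>0\}.
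  \end{equation*}
  On $\{y_\xi=0\}$ the left-hand side vanishes by \eqref{eq:cone}. Using
  \eqref{eq:cv} again, we see that it vanishes a.e.\ on $\Real$ exactly
  when $2w_x=u_x^2$ a.e.
\end{proof}

By Lemmas~\ref{lem:inv} and \ref{lem:graph}, the matrix $A_t$ takes graphs
of elements of $\D^+$ to graphs of elements of $\D^+$, and likewise for
$\D$.

\begin{definition}
  For $t\in\Real$, define $T_t\colon\D^+\to\D^+$ by \eqref{eq:flow}.
\end{definition}

The maps $T_t$ form a group and preserve $\D$ and the total energy
$\mu(\Real)=4W(\infty)$. They agree with the operators $MS_tL$ of
\cite{BHR}. Indeed, in terms of the cumulative energy
$H=2W+\frac12\mu(\Real)$, formulas \eqref{eq:L}, \eqref{eq:sys} and
\eqref{eq:M} are the definitions of $L$, $S_t$ and $M$, respectively.

\section{A Hausdorff metric}\label{sec:metric}

\begin{definition}
  For $(u,\mu),(\bar u,\bar\mu)\in\D^+$ with graphs $\Gamma$ and
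  $\bar\Gamma$, let
  \begin{equation*}
    d_\D((u,\mu),(\bar u,\bar\mu))=\max\Big\{
    \sup_{p\in\Gamma}\inf_{\bar p\in\bar\Gamma}\abs{p-\bar p},\
    \sup_{\bar p\in\bar\Gamma}\inf_{p\in\Gamma}\abs{p-\bar p}\Big\}.
  \end{equation*}
\end{definition}

\begin{theorem}
  \label{th:main}
  The function $d_\D$ is a metric on $\D^+$, and in particular on $\D$. The
  orbits of $T_t$ are continuous, and
  \begin{equation}
    \label{eq:main}
    \begin{aligned}
      d_\D(T_t(u,\mu),T_t(\bar u,\bar\mu))
      &\le\big(1+\abs t+\tfrac12t^2\big)\,d_\D((u,\mu),(\bar u,\bar\mu))\\
      &\le e^{\abs t}\,d_\D((u,\mu),(\bar u,\bar\mu))
    \end{aligned}
  \end{equation}
  for all $t\in\Real$ and all $(u,\mu),(\bar u,\bar\mu)\in\D^+$.
\end{theorem}
\begin{proof}
  The Hausdorff distance is symmetric, satisfies the triangle inequality
  and separates closed sets. It is finite here because $u$ and $w$ are
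  bounded. Since the graph determines the state, $d_\D$ is a metric.

  For $p\in\Gamma$ and $\bar p\in\bar\Gamma$ we have
  \begin{equation*}
    \abs{A_tp-A_t\bar p}\le\big(1+\abs t+\tfrac12t^2\big)\abs{p-\bar p}.
  \end{equation*}
  Taking the infimum over one point and the supremum over the other gives
  \eqref{eq:main}. Finally,
  \begin{equation*}
    d_\D(T_t(u,\mu),T_s(u,\mu))\le\sup_{p\in\Gamma}\abs{(A_t-A_s)p}\to0
    \qquad\text{as }s\to t,
  \end{equation*}
  because $(A_t-A_s)p$ involves only the last two coordinates of $p$, and
  these are bounded on $\Gamma$.
\end{proof}

\section{Solutions in Eulerian coordinates}\label{sec:euler}

Let $V$ denote the right-hand side of \eqref{eq:hs}.

\begin{theorem}
  Let $(u_0,\mu_0)\in\D$ and $(u,\mu)(t)=T_t(u_0,\mu_0)$. Then $u$ is a
  global conservative solution of \eqref{eq:hs}. More precisely,
  $u\in C(\Real;L^\infty(\Real))$, $u_x\in L^\infty(\Real;L^2(\Real))$,
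  $\mu(t)=u_x^2\,dx$ for almost every $t$, and
  \begin{align}
    \label{eq:weak1}
    \int_0^\infty\!\!\int_\Real\big(u\phi_t+\tfrac12u^2\phi_x+V\phi\big)\,dx\,dt
    &=-\int_\Real u_0\,\phi(0,x)\,dx,\\
    \label{eq:weak2}
    \int_0^\infty\!\!\int_\Real(\phi_t+u\phi_x)\,d\mu(t)\,dt
    &=-\int_\Real\phi(0,x)\,d\mu_0
  \end{align}
  for all $\phi\in C_c^\infty([0,\infty)\times\Real)$.
\end{theorem}
\begin{proof}
  We have $\norm{u_x(t)}_{L^2}^2\le\mu_0(\Real)$. Continuity in time follows
  from Theorem~\ref{th:main} and inequality \eqref{eq:lower} below.

  Let $P\in\F$ parametrize the initial graph, and write $(y,U,W)(t)=A_tP$.
  Then $t\mapsto y_\xi(t,\xi)$ is the polynomial \eqref{eq:q}, which has at
  most one zero if $W_\xi(\xi)>0$. By Fubini's theorem, for almost every
  $t$ we have $W_\xi=0$ a.e.\ on $\{y_\xi(t,\cdot)=0\}$. For these $t$,
  \eqref{eq:cv} and \eqref{eq:M} show that $\mu(t)$ vanishes on null sets.
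  Thus $\mu(t)=u_x^2\,dx$, and $W=V(t,y)$.

  With $\phi$ and its derivatives evaluated at $(t,y(t,\xi))$, system
  \eqref{eq:sys} gives
  \begin{align*}
    \big(U\phi_t+\tfrac12U^2\phi_x+W\phi\big)y_\xi
    &=(U\phi\,y_\xi)_t-\big(\tfrac12U^2\phi\big)_\xi,\\
    2(\phi_t+U\phi_x)W_\xi&=(2\phi\,W_\xi)_t.
  \end{align*}
  Integrate over $t>0$ and $\xi\in\Real$. By \eqref{eq:cv} and
  \eqref{eq:M}, the results are \eqref{eq:weak1} and \eqref{eq:weak2}.
\end{proof}

\section{The topology of the metric $d_\D$}\label{sec:top}

The following is a quantitative form of
\cite[Propositions 5.1 and 5.2]{BHR}.

\begin{proposition}
  Let $\delta=d_\D((u,\mu),(\bar u,\bar\mu))$. Then
  \begin{gather}
    \label{eq:upper}
    \delta\le\max\big\{\norm{u-\bar u}_{L^\infty},\
    \tfrac14\abs{\mu-\bar\mu}(\Real)\big\},\\
    \label{eq:lower}
    \norm{u-\bar u}_{L^\infty}\le\delta+\sqrt{\mu(\Real)\,\delta}.
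  \end{gather}
  Consequently $u\mapsto(u,u_x^2\,dx)$ is continuous from $E$ to $\D$, and
  convergence in $\D$ implies uniform convergence of $u$.
\end{proposition}
\begin{proof}
  Each of $w(x\pm)$ is the integral against $\mu$ of a function with values
  $\pm\frac14$. Hence
  $\abs{w(x\pm)-\bar w(x\pm)}\le\frac14\abs{\mu-\bar\mu}(\Real)$, and
  \eqref{eq:upper} follows by comparing points of the two graphs over the
  same $x$. Next, for every $x$ there is an $x'$ with $\abs{x-x'}\le\delta$
  and $\abs{\bar u(x)-u(x')}\le\delta$. Together with \eqref{eq:holder}
  this gives \eqref{eq:lower}. For the last assertion, note that
  $u_{n,x}\to u_x$ in $L^2$ implies $u_{n,x}^2\to u_x^2$ in $L^1$.
\end{proof}

\section{The metric of Bressan, Holden and Raynaud}\label{sec:path}

\subsection{Definition of the metric}

We pass to the variables $X=(y,U,H)$ of \cite{BHR}, so that
$W=\frac12H-\frac14H(\infty)$. Let $L(u,\mu)$ be the parametrization
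\eqref{eq:L} in these variables. By Lemma~\ref{lem:graph}, $L$ is a
bijection from $\D^+$ onto the convex set $\G_0$ of all $X$ with
\begin{equation}
  \label{eq:G0}
  U,H\in E,\quad y+H=\id,\quad H(-\infty)=0,\quad
  U_\xi^2+H_\xi^2\le H_\xi\ \text{ a.e.}
\end{equation}
On $L(\D)$ the last relation is an equality. Let $B=E\times E\times E$,
with $\norm R=\sum_i\norm{R_i}_E$. (In \cite{BHR} the functions must also
differ from constants by $L^2$ functions near $\pm\infty$. All operations
below preserve this property, so it may be imposed or not.)

Call $X\in\G_0$ \emph{regular} if $X_\xi\in B$. A \emph{path} is a family
$X(s)$, $0\le s\le1$, of regular elements such that, as maps into $B$,
$X_\xi$ is continuous and $X-(\id,0,0)$ is continuous and piecewise $C^1$.

\begin{definition}
  For regular $X_0,X_1\in\G_0$, let
  \begin{equation*}
    d(X_0,X_1)=\inf\int_0^1\tnorm{X_s}_{X(s)}\,ds,\qquad
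    \tnorm{R}_X=\inf_{g\in E}\norm{R-gX_\xi},
  \end{equation*}
  where the first infimum is over all paths from $X_0$ to $X_1$.
\end{definition}

Reversing and joining paths shows that $d$ is symmetric and satisfies the
triangle inequality. As in \cite{BHR}, we have
\begin{equation}
  \label{eq:sandwich}
  \tfrac12\norm{X_0-X_1}_{L^\infty}\le d(X_0,X_1)\le\norm{X_0-X_1}.
\end{equation}
For the upper bound, use the straight path and $g=0$. For the lower bound,
let $R=X_s-gX_\xi$. Then $y+H=\id$ gives $g=-R_1-R_3$, and since
$\abs{X_\xi}\le1$ we get $\norm{X_s}_{L^\infty}\le2\norm R$. Mollification
of $U$ and $H$ preserves the convex constraint in \eqref{eq:G0}, so the
regular elements are dense in $\G_0$. By \eqref{eq:sandwich}, $d$ extends
by continuity to a metric on $\G_0$ with the same bounds.

\subsection{Comparison of the topologies}

We shall use twice the following fact about scalar or vector valued
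functions with components in $E$:
\begin{equation}
  \label{eq:rr}
  f_n\to f\text{ uniformly and }\norm{f_n'}_{L^2}\to\norm{f'}_{L^2}
  \quad\Longrightarrow\quad f_n'\to f'\text{ in }L^2.
\end{equation}
Indeed, $f_n'\to f'$ weakly in $L^2$, and in a Hilbert space weak
convergence and convergence of the norms imply strong convergence.

\begin{proposition}
  The metrics $d_\D$ and $d(L\,\cdot\,,L\,\cdot\,)$ define the same
  topology on $\D$.
\end{proposition}
\begin{proof}
  Let two states have distance $\delta$ for $d_\D$, parametrizations
  $P,\bar P$ given by \eqref{eq:L}, and images $X,\bar X$ under $L$. Then
  \begin{equation*}
    \delta\le\norm{P-\bar P}_{L^\infty}\le\norm{X-\bar X}_{L^\infty}\le2d(X,\bar X).
  \end{equation*}
  Conversely, $\abs{\mu(\Real)-\bar\mu(\Real)}\le4\delta$, because
  $\frac14\mu(\Real)$ is the supremum of the third coordinate on the graph.
  Given $\xi$, choose $\eta$ with $\abs{\bar P(\xi)-P(\eta)}\le\delta$.
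  Then $\abs{\xi-\eta}\le5\delta$ by \eqref{eq:L}, and since $P$ is
  $1$-Lipschitz, $\norm{P-\bar P}_{L^\infty}\le6\delta$. So if
  $(u_n,\mu_n)\to(u,\mu)$ in $(\D,d_\D)$, then $X_n\to X$ uniformly.
  Equality in \eqref{eq:G0} gives
  \begin{equation*}
    \int_\Real(U_{n,\xi}^2+H_{n,\xi}^2)\,d\xi=\mu_n(\Real)\to\mu(\Real)
    =\int_\Real(U_\xi^2+H_\xi^2)\,d\xi.
  \end{equation*}
  By \eqref{eq:rr} and \eqref{eq:sandwich}, $d(X_n,X)\le\norm{X_n-X}\to0$.
\end{proof}

\subsection{The Lipschitz estimate}

For $\kappa\ge1$, let $\mathcal H_\kappa$ be the set of $h\in\id+E$ with
$\kappa^{-1}\le h'\le\kappa$ a.e., with the distance $\norm{h-\bar h}_E$.

\begin{lemma}
  \label{lem:comp}
  The map $(f,h)\mapsto f\circ h^{-1}$ is continuous from
  $E\times\mathcal H_\kappa$ to $E$, and
  $\norm{f\circ h^{-1}}_E\le\sqrt\kappa\,\norm f_E$.
\end{lemma}
\begin{proof}
  The bound follows from
  $\norm{(f\circ h^{-1})'}_{L^2}^2=\int(f')^2/h'\,d\xi$. In view of the
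  bound, it suffices to prove continuity in $h$ for fixed $f$. If
  $h_n\to h$, then $h_n^{-1}\to h^{-1}$ uniformly. As $f$ is uniformly
  continuous, $f\circ h_n^{-1}\to f\circ h^{-1}$ uniformly. Also
  $h_n'\to h'$ in measure, so $\int(f')^2/h_n'\,d\xi\to\int(f')^2/h'\,d\xi$
  by dominated convergence. Now apply \eqref{eq:rr}.
\end{proof}

\begin{theorem}
  \label{th:path}
  The flow $\tS_t=LT_tL^{-1}$ satisfies
  \begin{equation*}
    d(\tS_tX_0,\tS_tX_1)\le e^{5t/4}\,d(X_0,X_1)
    \qquad\text{for all }X_0,X_1\in\G_0,\ t\ge0.
  \end{equation*}
\end{theorem}
\begin{proof}
  In the present variables \eqref{eq:sys} is solved by the linear operator
  $S_t=e^{tF}$, where $FR=(R_2,\frac12R_3-\frac14R_3(\infty),0)$. Whenever
  $R\in B$ and $R_3(\infty)$ exists, we have $\norm{FR}\le\norm R$ and
  $\norm{S_tR}\le e^t\norm R$.

  For $X\in\G_0$ put $Y=S_tX$ and $h=Y_1+Y_3$. By Lemma~\ref{lem:inv},
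  $\abs{h_{\xi t}}=\abs{Y_{2,\xi}}\le\frac12h_\xi$. Since $h=\id$ at $t=0$,
  we get $h\in\mathcal H_\kappa$ with $\kappa=e^{t/2}$. Thus
  $Z=\tS_tX$ equals $Y\circ h^{-1}$. By Lemma~\ref{lem:comp}, applied to
  the last two components, $\tS_t$ is continuous for $\norm{\,\cdot\,}$. We
  may therefore assume that $X_0$ and $X_1$ are regular.

  Let $X(s)$ be a path joining them. On each of its pieces $Y$ and $h$ are
  $C^1$ in $(s,\xi)$, hence so is $Z$. Differentiating $Z\circ h=Y$ gives
  \begin{equation*}
    Z_\xi=\frac{Y_\xi}{h_\xi}\circ h^{-1},\qquad
    Z_s=\Big(Y_s-h_s\frac{Y_\xi}{h_\xi}\Big)\circ h^{-1}.
  \end{equation*}
  The space $E$ is a Banach algebra in which $h_\xi$ is invertible. By
  Lemma~\ref{lem:comp}, $Z_\xi$ is continuous and $Z_s$ is piecewise
  continuous with values in $B$, so $Z$ is a path.

  Given $g\in E$, let $\tilde g=(gh_\xi-h_s)\circ h^{-1}\in E$. We have
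  $gY_\xi=S_t(gX_\xi)$, because $H_\xi\in H^1(\Real)$ vanishes at infinity.
  Therefore
  \begin{equation*}
    Z_s-\tilde gZ_\xi=(Y_s-gY_\xi)\circ h^{-1}
    =\big(S_t(X_s-gX_\xi)\big)\circ h^{-1}.
  \end{equation*}
  Taking norms and then the infimum over $g$, we obtain
  $\tnorm{Z_s}_Z\le e^{t/4}e^t\,\tnorm{X_s}_X$. It remains to integrate in
  $s$ and take the infimum over paths.
\end{proof}

\begin{remark}
  \label{rem:norm}
  In \cite{BHR} the norm of $E$ is used to estimate relabelings, while
  projections are taken in the Hilbert norm
  \begin{equation*}
    \norm f_*^2=\norm{f-f(\infty)\chi-f(-\infty)(1-\chi)}_{H^1}^2
    +f(\infty)^2+f(-\infty)^2.
  \end{equation*}
  Here $\chi$ is a fixed smooth function equal to $0$ on $(-\infty,-1]$ and
  to $1$ on $[1,\infty)$. The two norms are treated there as equivalent,
  but the translates of $\chi$ show that they are not. We have used the
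  norm of $E$, as \cite{N,CGH} do. This choice is necessary for a constant
  independent of the data.

  To see this, define $d_*$ like $d$, but from $\norm{\,\cdot\,}_*$. Let
  $X_0=L(c,0)$ and $X_1=L(c,\delta_0)$, where $c$ is a large constant. Then
  $\tS_1X_0=X_0$, and $d_*(X_0,X_1)\le\norm{X_0-X_1}_*$, which does not
  depend on $c$. Along a path of length $\ell$ starting at $X_0$, write
  $H_s=R_3+gH_\xi$ with the minimizing $g=-R_1-R_3$. Integration in $s$
  gives first $\norm{H_\xi}_{L^2}^2\le H(\infty)\le\ell$, and then
  \begin{equation*}
    \norm{H-H(\infty)\chi}_{L^2}\le C\ell\,(1+\sqrt\ell),
  \end{equation*}
  with $C$ depending only on $\chi$. For $\tS_1X_1$ we have $H(\infty)=1$
  and $H=0$ on $(-\infty,c-\frac18]$, so the left-hand side is at least
  $\sqrt{c-2}$. Hence $d_*(\tS_1X_0,\tS_1X_1)\to\infty$ as $c\to\infty$.
\end{remark}

\end{document}
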